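\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\D}{\mathcal D}
\newcommand{\RG}{\mathbf R\Gamma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\PE}{PE}

\begin{document}
\title{Flat modules over a $d$-dimensional ring are built in $d+1$ steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $R$ is a finitely generated commutative algebra of dimension $d$ over an arbitrary field, then every flat $R$-module is a direct summand of a module with a filtration of length $d+1$ whose layers are direct sums of copies of $2^d$ explicit localizations of $R$. We also show that the number of layers characterizes the Krull dimension, even for noncommutative rings. A right Noetherian ring has Krull dimension at most $d$ if and only if every flat left module is a direct summand of a module with a filtration of length $d+1$ whose layers are direct sums of flat modules from a fixed set. Here $d$ can be any countable ordinal. For finite $d$, the result extends to coherent rings and to definable classes of modules. Over a commutative Noetherian ring with countable spectrum, one can use $R$ and its local rings as the building blocks. Consequently, over any commutative Noetherian ring of dimension $d$, countably generated flat modules are built from countable localizations in $d+1$ steps.
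\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Govorov and Lazard, flat modules are the direct limits of finitely generated free ones. Over the integers one can say much more: each torsion-free abelian group is a direct summand of an extension of a $\Q$-vector space by a free group. This fact goes back to Harrison, Matlis and Trlifaj, and the task of extending it to other rings was set by Positselski and Sl\'avik \cite[\S1]{PS}. It has two features that one would like to keep. The building blocks $\Z$ and $\Q$ are explicit, and only two steps are needed to put them together.

Let us say how the steps are counted. A \emph{filtration of length $\sigma$} of a module $T$ is an increasing chain of submodules $(T_\beta\mid\beta\le\sigma)$, continuous at limit ordinals, with $T_0=0$ and $T_\sigma=T$. Its \emph{$\beta$-th layer} is $T_{\beta+1}/T_\beta$; layers may be zero. Given a set of modules $\mathcal S$, we say that a module is \emph{built from $\mathcal S$ in $\sigma$ steps} if it is a direct summand of a module with a filtration of length $\sigma$ whose layers are direct sums of copies of members of $\mathcal S$. For a ring $R$, let $\ell(R)$ be the least ordinal $\sigma$ such that all flat left $R$-modules are built in $\sigma$ steps from some set of flat modules.

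One step is enough over perfect rings \cite{Bas}, and by a theorem of Chase \cite{Ch1} it is not enough over any other coherent ring. Two steps, with localizations as the blocks, are enough over almost perfect domains \cite{BS} and over commutative Noetherian rings of dimension one \cite[\S13]{Po}. In higher dimensions, Positselski and Sl\'avik proved that every flat module over a commutative Noetherian ring with countable spectrum is \emph{quite flat}, that is, built in some transfinite number of steps from localizations at countable multiplicative subsets. If the dimension is finite, then finitely many localizations suffice \cite[Theorems 1.16 and 1.17]{PS}. Hrbek, Positselski and Sl\'avik \cite[Theorem 2.4]{HPS} showed that countably generated flat modules are quite flat over every commutative Noetherian ring. These results do not cover all the flat modules over $\mathbb C[x,y]$, and they state no bound on the number of steps. The general bound of Enochs \cite{En2} and \v S\v tov\'\i\v cek \cite[\S3]{St} is infinite; for countably presented blocks it is $\omega_1$. See \cite{EFHO} for the relation of such bounds to powers of ghost ideals.

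In this paper we extend the description of torsion-free groups, with both of its features, to all finitely generated commutative algebras over fields. Then we show that the number of steps is governed by the Krull dimension: for a nonzero right Noetherian ring $R$,
\[ \ell(R)=\Kdim R+1 \]
whenever one of the two sides is finite or countable. Here $\Kdim$ is the right Krull dimension of Gabriel and Rentschler.

In more detail, let $R$ be a commutative algebra which is module-finite over $k[x_1,\dots,x_d]$. In Section \ref{section-algebras} we build every flat $R$-module in $d+1$ steps so that the $i$-th layer is a direct sum of localizations obtained by inverting all nonzero polynomials in $i$ of the variables (Theorem \ref{affine-theorem}). There is no restriction on the field $k$. The formula for $\ell(R)$ is proved in Section \ref{section-noetherian} (Theorem \ref{main-theorem}). It shows that no choice of blocks, however large, makes the filtration shorter.

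In Section \ref{section-commutative} we return to commutative Noetherian rings. We obtain the results on quite flat modules quoted above with $\Kdim R+1$ steps, and we give explicit blocks for every ring of finite dimension. Section \ref{section-coherent} deals with coherent rings and definable classes, with valuation domains as an example.

\section{Algebras over a field}\label{section-algebras}

In this section we describe the flat modules over a finitely generated commutative algebra. There are two ingredients. The first is the Cousin filtration, which reduces the problem to one prime ideal at a time. The second is a vanishing lemma for modules glued along a matroid; it applies because algebraic independence modulo a prime ideal defines a matroid.

Recall that a module $D$ is \emph{cotorsion} if $\Ext^1_R(F,D)=0$ for all flat modules $F$. All our direct summands will come from the following trick of Salce \cite{Sa}, valid over any ring.

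\begin{lemma}\label{salce}
Let $0\to K\to P\to F\to0$ be an exact sequence, and let $D\supseteq K$ be a module such that the class of this sequence maps to zero in $\Ext^1_R(F,D)$. Then there is an exact sequence
\[ 0\to P\to F\oplus D\to D/K\to0, \]
which is pure if $K$ is pure in $D$.
\end{lemma}

\begin{proof}
The pushout of $P\leftarrow K\to D$ is a split extension of $F$ by $D$. The required sequence is the pushout of $0\to K\to D\to D/K\to0$.
\end{proof}

For the next two lemmas, $R$ is any commutative Noetherian ring. For a complex $Y$ and a module $C$ we put $\Ext^j_R(Y,C)=\Hom_{\mathsf D(R)}(Y,C[j])$. If $\p=(a_1,\dots,a_n)$ is a prime ideal, then the local cohomology functor $\RG_\p$ is given by tensoring with the complex $\bigotimes_i(R\to R[a_i^{-1}])$, placed in degrees $0,\dots,n$. Put
\[ Y_\p=\RG_\p(R_\p). \]
The filtration in the next lemma is the one defining the Cousin complex \cite[Chapter IV]{Ha}.

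\begin{lemma}\label{cousin}
Let $\dim R\le d<\infty$ and let $F$ be a flat $R$-module. Then there are morphisms $0=F_{-1}\to F_0\to\dots\to F_d\cong F$ in $\mathsf D(R)$ such that the cone of $F_{i-1}\to F_i$ is a direct sum of copies of complexes $Y_\p$ with $\dim R/\p=i$.
\end{lemma}

\begin{proof}
Let $I$ be an injective resolution of $F$, and let $F_i\subseteq I$ consist of the elements whose support has dimension at most $i$. The terms of $I$ are direct sums of injective envelopes of modules $R/\p$. Hence localization gives an isomorphism of $F_i/F_{i-1}$ with $\bigoplus_{\dim R/\p=i}\Gamma_\p(I_\p)$, and $\Gamma_\p(I_\p)$ represents $\RG_\p(F_\p)=Y_\p\otimes_{R_\p}F_\p$.

Choose a free $R_\p$-module $G$ and a map $G\to F_\p$ which is an isomorphism modulo $\p$. Its cone $Z$ is a two-term complex of flat modules. The complex $N\otimes_{R_\p}Z$ is acyclic when $N$ is the residue field of $R_\p$, hence when $N$ has finite length, and hence when $N$ is any $\p$-power torsion $R_\p$-module. The cohomology modules of the bounded complex $Y_\p$ are of this kind. So $Y_\p\otimes_{R_\p}Z$ is acyclic, and $\RG_\p(F_\p)\cong Y_\p\otimes_{R_\p}G$.
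\end{proof}

\begin{lemma}\label{closed-point}
Let $L$ be a localization of $R$ such that $\p L$ is a maximal ideal of $L$. Then $Y_\p$ is isomorphic in $\mathsf D(R)$ to a bounded complex of free $L$-modules concentrated in degrees $\ge0$.
\end{lemma}

\begin{proof}
The cohomology of $\RG_\p(L)$ is supported at the maximal ideal $\p L$, so it does not change under localization at $\p$. Thus $Y_\p\cong\RG_\p(L)$. The $L$-module $L[a_i^{-1}]$ has a free resolution of length one. Therefore $L\to L[a_i^{-1}]$ is quasi-isomorphic to a complex of free $L$-modules in degrees $0$ and $1$. Take the tensor product over $L$ of these complexes.
\end{proof}

For the rest of the section, $k$ is a field and $R$ is a commutative Noetherian algebra over $A=k[x_1,\dots,x_d]$ \emph{with zero-dimensional fibres}. This means that prime ideals $\p\subseteq\p'$ of $R$ with the same preimage in $A$ are equal; in particular, $\dim R\le d$. By Noether normalization, every finitely generated $k$-algebra of dimension $d$ is of this form, and so are its localizations.

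Put $[d]=\{1,\dots,d\}$. For $\sigma\subseteq[d]$, let $S_\sigma\subseteq A$ be the set of nonzero polynomials in the variables $x_i$, $i\in\sigma$, and put
\[ L_\sigma=S_\sigma^{-1}R. \]
In particular, $L_\emptyset=R$.

\begin{lemma}\label{syzygy}
Let $\tau\subseteq\sigma\subseteq[d]$, and let $C$ be an $R$-module with $\Ext^j_R(L_\tau,C)=0$ for all $j>0$. Let $Y$ be a bounded complex of free $L_\sigma$-modules in degrees $\ge0$. Then $\Ext^j_R(Y,C)=0$ for all $j>|\sigma|-|\tau|$.
\end{lemma}

\begin{proof}
Let $B$ be the polynomial ring in the variables $x_i$, $i\in\sigma\setminus\tau$, over the field $k(x_i\mid i\in\tau)$, and let $Q$ be its field of fractions. By Hilbert's syzygy theorem, $Q$ has a projective resolution over $B$ of length at most $|\sigma|-|\tau|$. Since $Q$ is flat, tensoring it with $L_\tau$ gives a resolution of $L_\sigma=L_\tau\otimes_BQ$ by projective $L_\tau$-modules. This proves the assertion for $Y=L_\sigma$. In general, $Y$ is a finite extension of the complexes $Y^n[-n]$ with $n\ge0$, and $\Ext^j_R(Y^n[-n],C)=\Ext_R^{j+n}(Y^n,C)$.
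\end{proof}

By a \emph{simplicial complex} we mean a nonempty family of subsets of $[d]$ closed under taking subsets. It is a \emph{matroid of rank $r$} if it is the family of independent sets of such a matroid; its maximal members, the \emph{bases}, then all have $r$ elements. For example, if $\sigma\ne\emptyset$, then the family $\partial\sigma$ of proper subsets of $\sigma$ is a matroid of rank $|\sigma|-1$.

Let $(C_\tau\mid\tau\in\Sigma)$ be submodules of some module, indexed by a simplicial complex, with $C_\tau\subseteq C_\sigma$ for $\tau\subseteq\sigma$. For a subcomplex $\Delta\subseteq\Sigma$ put $C_\Delta=\sum_{\tau\in\Delta}C_\tau$. We call the family \emph{distributive} if $C_\Delta\cap C_{\Delta'}=C_{\Delta\cap\Delta'}$ for all subcomplexes $\Delta$, $\Delta'$. The induction in the following proof is the vertex decomposition of matroids due to Provan and Billera \cite{PB}.

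\begin{lemma}\label{matroid}
Let $\Delta$ be a matroid of rank $r$ and $(C_\tau\mid\tau\in\Delta)$ a distributive family. Let $Y$ be a complex and $m$ an integer such that $\Ext^j_R(Y,C_\tau)=0$ for all $\tau\in\Delta$ and $j>m-|\tau|$. Then $\Ext^j_R(Y,C_\Delta)=0$ for all $j>m-r$.
\end{lemma}

\begin{proof}
We use induction on the number of members of $\Delta$. If there is only one basis $\tau$, then $C_\Delta=C_\tau$ and there is nothing to prove. Otherwise, choose an element $v$ which belongs to some basis but not to all of them, and put
\[ \Delta'=\{\tau\in\Delta\mid v\notin\tau\},\qquad \Delta''=\{\tau\in\Delta\mid\tau\cup\{v\}\in\Delta\}. \]
These are matroids of rank $r$, both smaller than $\Delta$, and their union is $\Delta$. Their intersection is the contraction of $\Delta$ by $v$, a matroid of rank $r-1$. Distributivity gives an exact sequence
\[ 0\to C_{\Delta'\cap\Delta''}\to C_{\Delta'}\oplus C_{\Delta''}\to C_\Delta\to0. \]
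For $j>m-r$, both $\Ext^j_R(Y,C_{\Delta'}\oplus C_{\Delta''})$ and $\Ext^{j+1}_R(Y,C_{\Delta'\cap\Delta''})$ vanish by the induction hypothesis.
\end{proof}

\begin{lemma}\label{cube}
For every $R$-module $C$ there is a distributive family $(C_\sigma\mid\sigma\subseteq[d])$ such that $C_\emptyset=C$ and
\begin{enumerate}
\item $C_\sigma/C_{\partial\sigma}$ is a free $L_\sigma$-module for every $\sigma\ne\emptyset$;
\item $\Ext^j_R(L_\sigma,C_\sigma)=0$ for every $\sigma$ and every $j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the subsets of $[d]$ in order of increasing cardinality. Condition (2) is trivial for the empty set. Suppose that the family has been constructed on the simplicial complex $\Sigma$ of all the sets preceding $\sigma$. By Lemma \ref{syzygy}, we can apply Lemma \ref{matroid} with $\Delta=\partial\sigma$, $Y=L_\sigma$ and $m=|\sigma|$. It gives
\begin{equation}\label{boundary}
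\Ext^j_R(L_\sigma,C_{\partial\sigma})=0\quad\text{for }j>1.
\end{equation}
Put $X=\Ext^1_R(L_\sigma,C_{\partial\sigma})$, and let
\[ 0\to C_{\partial\sigma}\to C_\sigma\to L_\sigma^{(X)}\to0 \]
be the universal extension, whose restriction to the summand indexed by $\xi\in X$ has class $\xi$. The connecting map $\Hom_R(L_\sigma,L_\sigma^{(X)})\to X$ is surjective, and $\Ext^j_R(L_\sigma,L_\sigma^{(X)})=\Ext^j_{L_\sigma}(L_\sigma,L_\sigma^{(X)})=0$ for $j>0$. Together with \eqref{boundary}, this proves (2).

Now regard $C_\Sigma$ and $C_\sigma$ as submodules of their pushout over $C_{\partial\sigma}$, so that $C_\Sigma\cap C_\sigma=C_{\partial\sigma}$. By the modular law, $C_\Delta\cap C_\Sigma=C_{\Delta\cap\Sigma}$ for every subcomplex $\Delta\subseteq\Sigma\cup\{\sigma\}$. To check distributivity, take $c\in C_\Delta\cap C_{\Delta'}$. If $\sigma\notin\Delta\cap\Delta'$, then $c\in C_\Sigma$. If $\sigma\in\Delta\cap\Delta'$, we can arrange this by subtracting an element of $C_\sigma$. In both cases $c\in C_{\Delta\cap\Sigma}\cap C_{\Delta'\cap\Sigma}\subseteq C_{\Delta\cap\Delta'}$.
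\end{proof}

\begin{prop}\label{preenvelope}
For every $R$-module $C$ there is a chain of modules $C=D_0\subseteq D_1\subseteq\dots\subseteq D_d$ such that $D_d$ is cotorsion and $D_i/D_{i-1}$ is a direct sum of copies of modules $L_\sigma$ with $|\sigma|=i$.
\end{prop}

\begin{proof}
Take the family from Lemma \ref{cube} and put $D_i=\sum_{|\sigma|\le i}C_\sigma$. By distributivity, $C_\sigma\cap C_\Delta=C_{\partial\sigma}$ for every simplicial complex $\Delta$ with $\partial\sigma\subseteq\Delta$ and $\sigma\notin\Delta$. Hence $D_i/D_{i-1}\cong\bigoplus_{|\sigma|=i}C_\sigma/C_{\partial\sigma}$. By Lemma \ref{cousin}, it remains to show that $\Ext^1_R(Y_\p,D_d)=0$ for every prime ideal $\p$ of $R$.

Let $\q$ be the preimage of $\p$ in $A$, and put $\Delta=\{\sigma\mid S_\sigma\cap\q=\emptyset\}$. A set $\sigma$ belongs to $\Delta$ exactly when the elements $x_i$, $i\in\sigma$, are algebraically independent over $k$ in the domain $A/\q$. So $\Delta$ is a matroid; let $r$ be its rank. If $\sigma$ is a basis, then the domain $S_\sigma^{-1}(A/\q)$ is algebraic over the field $k(x_i\mid i\in\sigma)$, hence it is a field. As the fibres are zero-dimensional, $\p L_\sigma$ is a maximal ideal of $L_\sigma$.

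Every $\tau\in\Delta$ is contained in a basis. So Lemmas \ref{closed-point} and \ref{syzygy} give $\Ext^j_R(Y_\p,C_\tau)=0$ for $j>r-|\tau|$. By Lemma \ref{matroid} with $m=r$, we get $\Ext^1_R(Y_\p,C_\Delta)=0$.

Finally, add the remaining sets to $\Delta$ one at a time, in order of increasing cardinality. We see that $D_d/C_\Delta$ is a finite extension of $L_\sigma$-modules $N$ with $\sigma\notin\Delta$. For such $\sigma$, some element of $\p$ is invertible in $L_\sigma$. Hence $L_\sigma\otimes_RY_\p$ is acyclic and $\Ext^1_R(Y_\p,N)=0$. Thus $\Ext^1_R(Y_\p,D_d)=0$.
\end{proof}

\begin{thm}\label{affine-theorem}
Let $k$ be a field and $R$ a commutative Noetherian algebra over $k[x_1,\dots,x_d]$ with zero-dimensional fibres, for example a module-finite one. Then an $R$-module is flat if and only if it is a direct summand of a module $T$ with a filtration $0=T_0\subseteq T_1\subseteq\dots\subseteq T_{d+1}=T$ such that, for some sets $X_\sigma$,
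\[ T_{i+1}/T_i\cong\bigoplus\nolimits_{|\sigma|=i}L_\sigma^{(X_\sigma)},\qquad 0\le i\le d. \]
\end{thm}

\begin{proof}
Such direct summands are clearly flat. Conversely, write a flat module as $F=P/K$ with $P$ free. Apply Proposition \ref{preenvelope} to $C=K$, and then Lemma \ref{salce} with $D=D_d$.
\end{proof}

\begin{exmpl}
Every flat module over $\mathbb C[x,y]$ is a direct summand of a module with three layers. The bottom layer is free, the middle one is a direct sum of copies of $\mathbb C(x)[y]$ and $\mathbb C(y)[x]$, and the top one is a vector space over $\mathbb C(x,y)$.
\end{exmpl}

\section{Noetherian rings}\label{section-noetherian}

In this section $R$ is an associative ring, modules are left modules, and we prove the formula $\ell(R)=\Kdim R+1$. The upper bound comes from iterating Lemma \ref{salce} along a descending chain of definable classes, so we work with an arbitrary definable class from the start. The lower bound comes from a version of Chase's lemma that can be applied to one layer after another.

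We recall the necessary facts from \cite[Chapters 1--4]{Pr2}; see also \cite[\S3]{HZ}. A \emph{pp-formula} $\varphi$ is a finite homogeneous system of linear equations with one distinguished unknown. For a module $M$, the values of this unknown in all the solutions form a subgroup $\varphi(M)$. These subgroups are preserved by homomorphisms, and finite sums and intersections of them are again given by pp-formulas. If $N$ is pure in $M$, then $\varphi(N)=N\cap\varphi(M)$, and $\varphi(M/N)$ is the image of $\varphi(M)$.

In a pure-injective module $E$, every finitely solvable system of linear equations is solvable. In particular, a descending chain of cosets of subgroups $\varphi(E)$ has nonempty intersection. Every module $M$ has a pure-injective envelope $\PE(M)$, and an endomorphism of $\PE(M)$ which is the identity on $M$ is an automorphism.

A class of modules $\D$ is \emph{definable} if it is given by a set of conditions $\varphi(M)=\psi(M)$. Such a class is closed under direct sums, direct limits, pure submodules, pure quotients, pure extensions and pure-injective envelopes. Identifying the pp-formulas that agree on $\D$, we get a modular lattice $\Lambda(\D)$. If $R$ is right coherent, then the class of flat modules is definable, and its lattice is the lattice of finitely generated right ideals; the ideal $I$ corresponds to the subgroups $IF\subseteq F$.

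The \emph{deviation} of an interval $[\psi,\varphi]$ in a lattice is defined as follows \cite[Chapter 6]{MR}. It is $-1$ if $\psi=\varphi$. For an ordinal $\alpha$, one has $\dev[\psi,\varphi]\le\alpha$ if every descending sequence $\varphi_0\ge\varphi_1\ge\cdots$ in the interval satisfies $\dev[\varphi_{j+1},\varphi_j]<\alpha$ for all large $j$. The deviation need not exist. In a modular lattice, when it exists,
\begin{equation}\label{additivity}
\dev[\psi,\varphi]=\max(\dev[\psi,\theta],\dev[\theta,\varphi])\quad\text{for }\psi\le\theta\le\varphi.
\end{equation}
The Krull dimension of a Noetherian module is the deviation of its lattice of submodules, which always exists. We write $\Kdim R$ for that of the right module $R$. For a commutative Noetherian ring, it is finite exactly when $\dim R$ is, and then the two are equal.

Fix a definable class $\D$. For an infinite cardinal $\kappa$, a \emph{$\kappa$-filtration} is a filtration by pure submodules whose layers are direct sums of modules from $\D$ of cardinality at most $\kappa$. A module with such a filtration belongs to $\D$. Let $\ell(\D)$ be the least ordinal $\sigma$ such that, for some $\kappa$, every module from $\D$ is a direct summand of a module with a $\kappa$-filtration of length $\sigma$; put $\ell(\D)=\infty$ if there is none. A filtration with flat layers is automatically pure, so for the class of flat modules over a right coherent ring this ordinal is $\ell(R)$.

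For an ordinal $\beta$, put
\[ \D_\beta=\{M\in\D\mid\varphi(M)=\psi(M)\text{ for all }\psi\le\varphi\text{ in }\Lambda(\D)\text{ with }\dev[\psi,\varphi]<\beta\}. \]
These classes are definable, $\D_0=\D$, and $\D_\lambda=\bigcap_{\beta<\lambda}\D_\beta$ for a limit ordinal $\lambda$. If $\dev\Lambda(\D)\le\alpha$, then $\D_{\alpha+1}=0$. The idea of the next lemma is that of the bounds of Gruson and Jensen \cite{GJ} on pure-injective dimension in terms of Krull dimension. We give a direct proof.

\begin{lemma}\label{envelope}
If $K\in\D_\beta$, then $\PE(K)/K\in\D_{\beta+1}$.
\end{lemma}

\begin{proof}
Put $E=\PE(K)$. Let $\dev[\psi,\varphi]\le\beta$ and $a\in\varphi(E)$. We have to show that $a\in K+\psi(E)$. Since $E\in\D_\beta$, the subgroups $\chi(E)$ with $\chi\in[\psi,\varphi]$ satisfy the descending chain condition.

Consider a finite system of linear equations with right-hand sides in $K$ and a distinguished unknown $x$, which has a solution in $E$ with $x=a$. The values of $x$ in all the solutions form a coset $a+\theta(E)$ for a pp-formula $\theta$, and this coset meets $K$ by purity. The set $\Theta$ of all formulas $\theta$ obtained in this way contains $\varphi$ and is closed under finite meets. Choose $\theta\in\Theta$ with $\theta\le\varphi$ so that $\theta(E)+\psi(E)$ is minimal, and pick $c\in K\cap(a+\theta(E))$. For every $\theta'\in\Theta$, minimality gives
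\[ a-c\in\theta(E)\subseteq(\theta\wedge\theta')(E)+\psi(E). \]
So $a+\theta'(E)$ meets $c+\psi(E)$.

Now take unknowns $f(e)$, $e\in E$, and the equations saying that $f$ is $R$-linear and is the identity on $K$. They are solved by the identity map, so any finite set of them is a system of the above kind with $x=f(a)$. Hence they remain finitely solvable after we add equations expressing $f(a)-c\in\psi(E)$. A solution $f$ of the whole system is an automorphism of $E$ fixing $c$. Therefore $a-c=f^{-1}(f(a)-c)\in\psi(E)$.
\end{proof}

\begin{prop}\label{upper-bound}
If $\dev\Lambda(\D)\le\alpha$, then $\ell(\D)\le\alpha+1$, and one can take $\kappa=|R|+\aleph_0$.
\end{prop}

\begin{proof}
Given $F_0=F\in\D$, we construct a direct system of modules $F_\beta\in\D_\beta$, $\beta\le\alpha+1$. Suppose that $F_\beta$ is given. Let $B_\beta$ be the direct sum of all its pure submodules of cardinality at most $\kappa$. Every finite subset of $F_\beta$ lies in one of them \cite[Lemma 2.25(a)]{GT}, so $B_\beta\to F_\beta$ is a pure epimorphism. Its kernel $K_\beta$ belongs to $\D_\beta$. Put $E_\beta=\PE(K_\beta)$ and $F_{\beta+1}=E_\beta/K_\beta$. Then $F_{\beta+1}\in\D_{\beta+1}$ by Lemma \ref{envelope}. The inclusion $K_\beta\to E_\beta$ extends to $B_\beta$, so Lemma \ref{salce} gives a pure exact sequence
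\[ 0\to B_\beta\to F_\beta\oplus E_\beta\xrightarrow{q_\beta}F_{\beta+1}\to0. \]
The transition map $F_\beta\to F_{\beta+1}$ is the restriction of $q_\beta$. At a limit ordinal $\lambda$ we take the direct limit. It lies in $\D_\beta$ for every $\beta<\lambda$, hence in $\D_\lambda$.

Put $U_\beta=F\oplus\bigoplus_{\gamma<\beta}E_\gamma$. Define pure epimorphisms $\pi_\beta\colon U_\beta\to F_\beta$ by $\pi_0=\mathrm{id}$ and $\pi_{\beta+1}=q_\beta\circ(\pi_\beta\oplus\mathrm{id})$, passing to direct limits at limit ordinals. Their kernels $T_\beta$ form a continuous chain of pure submodules of $U_{\alpha+1}$, with $T_0=0$ and $T_{\beta+1}/T_\beta\cong B_\beta$. Since $F_{\alpha+1}=0$, we have $T_{\alpha+1}=U_{\alpha+1}$, and $F$ is a direct summand of this module.
\end{proof}

We turn to the lower bound. Let $(T_\beta\mid\beta\le\sigma)$ be a $\kappa$-filtration of a module $T$, and let $V$ be a pure-injective direct summand of $T$. We call an interval $[\psi,\varphi]$ in $\Lambda(\D)$ \emph{$\beta$-small} if
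\begin{equation}\label{small}
\varphi(V)\subseteq X+T_\beta+\psi(T)\quad\text{for some subset }X\subseteq T\text{ with }|X|\le\kappa.
\end{equation}
Subintervals of a $\beta$-small interval are $\beta$-small. The following diagonal argument is modelled on that of Chase \cite{Ch1,Ch2} for maps from a product to a direct sum.

\begin{lemma}\label{chase}
Let $\varphi_0\ge\varphi_1\ge\cdots$ be a sequence in a $\beta$-small interval $[\psi,\varphi]$. Assume that either $\beta=\gamma+1$ and $\gamma_j=\gamma$ for all $j$, or $\beta$ is the supremum of ordinals $\gamma_0<\gamma_1<\cdots$. Then $[\varphi_{j+1},\varphi_j]$ is $\gamma_j$-small for all large $j$.
\end{lemma}

\begin{proof}
Fix $X$ as in \eqref{small}, and suppose that the set $N$ of indices $j$ for which the conclusion fails is infinite. We will choose subsets $X_j\subseteq T$ of cardinality at most $\kappa$ and elements $s_j\in s_{j-1}+\varphi_j(V)$ by recursion, starting from $s_{-1}=0$, so that
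\begin{equation}\label{avoid}
s_j\notin X_j+T_{\gamma_j}+\varphi_{j+1}(T)\quad\text{for }j\in N.
\end{equation}
Whatever $X_j$ is, such an element $s_j$ exists by the definition of $N$. The cosets $s_j+\varphi_{j+1}(V)$ form a descending chain, so they have a common element $v\in\varphi(V)$. By \eqref{small}, there are $x\in X$ and $t\in T_\beta$ with $v\in x+t+\psi(T)$. Then
\begin{equation}\label{limit}
s_j\in x+t+\varphi_{j+1}(T)\quad\text{for all }j.
\end{equation}
It remains to specify the sets $X_j$ so that this is impossible. In the limit case, take $X_j=X$. Since $t\in T_{\gamma_j}$ for large $j$, \eqref{limit} contradicts \eqref{avoid}.

In the successor case, write $T_\beta/T_\gamma=\bigoplus_{i\in I}G_i$ with $|G_i|\le\kappa$. For $J\subseteq I$, let $W_J\subseteq T_\beta$ be the preimage of $\bigoplus_{i\in J}G_i$. Along with the elements $s_j$ we choose subsets $\emptyset=J_0\subseteq J_1\subseteq\cdots$ of $I$ of cardinality at most $\kappa$. Given $J_j$, take $X_j$ with $X+W_{J_j}\subseteq X_j+T_\gamma$, and choose $s_j$. Then take $J_{j+1}$ so large that, for every $y\in X$,
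\[ s_j\in y+T_\beta+\varphi_{j+1}(T)\quad\text{implies}\quad s_j\in y+W_{J_{j+1}}+\varphi_{j+1}(T). \]
This requires only finitely many new indices for each $y$.

Put $J=\bigcup_jJ_j$ and write $t=t'+t''$ with $t'\in W_J$ and $t''\in W_{I\setminus J}$. By \eqref{limit} and the choice of $J_{j+1}$, for every $j$ there is $t_j\in W_J$ such that
\[ t-t_j\in T_\beta\cap\varphi_{j+1}(T)=\varphi_{j+1}(T_\beta). \]
Projecting onto $\bigoplus_{i\notin J}G_i$, we find that the coset of $t''$ lies in $\varphi_{j+1}(T_\beta/T_\gamma)$. Since $T_\gamma$ is pure, $t''\in T_\gamma+\varphi_{j+1}(T)$. For large $j$ we also have $t'\in W_{J_j}$. Then \eqref{limit} gives $s_j\in X+W_{J_j}+\varphi_{j+1}(T)$, contradicting \eqref{avoid}.
\end{proof}

\begin{prop}\label{lower-bound}
Suppose that $\sigma=\ell(\D)$ is finite or countable. Then $\dev\Lambda(\D)$ exists and is at most $\sigma$. It is less than $\sigma$ if $\sigma$ is finite or $\Lambda(\D)$ satisfies the ascending chain condition.
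\end{prop}

\begin{proof}
Let $\kappa$ be a cardinal as in the definition of $\ell(\D)$. For each pair $\psi<\varphi$ in $\Lambda(\D)$, choose a module from $\D$ on which the two formulas differ. Let $V\in\D$ be the pure-injective envelope of the direct sum of $\kappa^+$ copies of each of these modules. Then $|\varphi(V)/\psi(V)|>\kappa$ whenever $\psi<\varphi$. Present $V$ as a direct summand of a module $T$ with a $\kappa$-filtration of length $\sigma$.

The whole lattice is $\sigma$-small. So it suffices to prove, by induction on $\beta\le\sigma$, that a $\beta$-small interval $[\psi,\varphi]$ has deviation at most $\beta$, and less than $\beta$ if $\beta$ is finite or the ascending chain condition holds. If $\beta=0$, then \eqref{small} and the equality $V\cap\psi(T)=\psi(V)$ give $|\varphi(V)/\psi(V)|\le\kappa$, so $\psi=\varphi$. For a successor ordinal, both assertions follow at once from Lemma \ref{chase} and the induction hypothesis. If $\beta$ is a limit ordinal, write it as the supremum of $\gamma_0<\gamma_1<\cdots$; then the same lemma gives $\dev[\psi,\varphi]\le\beta$.

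It remains to exclude equality in the limit case under the ascending chain condition. Suppose that $\dev[\psi,\varphi]=\beta$. Enlarging $\psi$, we may assume that $\dev[\theta,\varphi]<\beta$ whenever $\psi<\theta\le\varphi$. Put $\varphi_0=\varphi$. Given $\varphi_j>\psi$, we have $\dev[\psi,\varphi_j]=\beta>\gamma_j$ by \eqref{additivity}. So $[\psi,\varphi_j]$ contains a descending sequence with infinitely many steps of deviation at least $\gamma_j$, and no member of this sequence equals $\psi$. Let $\varphi_{j+1}$ be the lower end of one such step. Then $\dev[\varphi_{j+1},\varphi_j]\ge\gamma_j$ for all $j$. By Lemma \ref{chase}, this interval is $\gamma_j$-small for large $j$, which contradicts the induction hypothesis.
\end{proof}

The two bounds together give the main result of the section.

\begin{thm}\label{main-theorem}
Let $R$ be a nonzero right Noetherian ring and $\sigma$ a finite or countable ordinal. The following are equivalent:
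\begin{enumerate}
\item $\Kdim R<\sigma$;
\item every flat left $R$-module is built in $\sigma$ steps from flat modules of cardinality at most $|R|+\aleph_0$;
\item there is a set of flat modules from which every flat left $R$-module is built in $\sigma$ steps.
\end{enumerate}
Thus $\ell(R)=\Kdim R+1$ whenever one of the two sides is finite or countable.
\end{thm}

\begin{proof}
Let $\D$ be the class of flat modules. Then $\Lambda(\D)$ is the lattice of right ideals, which satisfies the ascending chain condition. Proposition \ref{upper-bound} gives (1) $\Rightarrow$ (2), the implication (2) $\Rightarrow$ (3) is obvious, and Proposition \ref{lower-bound} gives (3) $\Rightarrow$ (1).
\end{proof}

\begin{cor}
If $\dim R=d$ in Theorem \ref{affine-theorem}, then the length $d+1$ cannot be reduced, even if the localizations $L_\sigma$ are replaced by an arbitrary set of flat modules. Over a right Noetherian ring of infinite Krull dimension, no finite length suffices for any set of flat modules. \qed
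\end{cor}

\begin{exmpl}
The $n$-th Weyl algebra over a field of characteristic zero has Krull dimension $n$ \cite[Chapter 6]{MR}. So its flat modules are built in $n+1$ steps and no fewer, although it is a simple ring.
\end{exmpl}

\section{Commutative Noetherian rings}\label{section-commutative}

In this section $R$ is a commutative Noetherian ring, and we make the blocks in Theorem \ref{main-theorem} explicit. Let $\D$ be the class of flat $R$-modules. For a flat module $H$ and ideals $J\subseteq I$ we have $IH/JH\cong(I/J)\otimes_RH$, and $I/J$ is a finite extension of modules $R/\p$. Hence $H\in\D_\beta$ if and only if $H=\p H$ for all prime ideals $\p$ with $\Kdim R/\p<\beta$.

\begin{lemma}\label{basic}
Let $H\in\D_\beta$. Then $\PE(H)$ has a pure submodule $B$ such that $\PE(H)/B\in\D_{\beta+1}$ and $B$ is a direct sum of copies of modules $R_\p$ with $\Kdim R/\p=\beta$.
\end{lemma}

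\begin{proof}
The module $H'=\PE(H)$ is flat and cotorsion. By the theorem of Enochs \cite{En1}, it is isomorphic to a product $\prod_\p N_\p$ over all prime ideals, where $N_\p$ is the $\p$-adic completion of a free module $R_\p^{(X_\p)}$. Since $H'\in\D_\beta$, the set $X_\p$ is empty when $\Kdim R/\p<\beta$. Put $B=\bigoplus_{\Kdim R/\p=\beta}R_\p^{(X_\p)}$. A free $R_\p$-module is pure in its completion, and a direct sum is pure in the product. So $B$ is pure in $H'$, and $H'/B\in\D_\beta$.

Let $\Kdim R/\q=\beta$. As $\q$ is finitely generated, $H'/\q H'=\prod_\p N_\p/\q N_\p$. The factor indexed by $\p$ vanishes if $\q\not\subseteq\p$. It also vanishes if $\q\subsetneq\p$, because then $\Kdim R/\p<\beta$. So $B/\q B\to H'/\q H'=N_\q/\q N_\q$ is surjective, and $H'/B\in\D_{\beta+1}$.
\end{proof}

\begin{thm}\label{countable-spectrum}
Let $R$ be a commutative Noetherian ring with countable spectrum, and let $\alpha=\Kdim R$. Then every flat $R$-module is a direct summand of a module with a filtration of length $\alpha+1$ whose bottom layer is free and whose $\beta$-th layer, for $1\le\beta\le\alpha$, is a direct sum of copies of local rings $R_\p$ with $\Kdim R/\p=\beta$.
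\end{thm}

\begin{proof}
By \cite[Theorem 3.8]{HPS}, all flat $R$-modules have filtrations with countably presented flat layers. Hence they have projective dimension at most one.

Write a flat module as $F=P/K$ with $P$ free. We construct continuous chains of modules $K_\beta\subseteq M_\beta$, $1\le\beta\le\alpha+1$, with $H_\beta=M_\beta/K_\beta\in\D_\beta$. By Lemma \ref{envelope}, we can start with $K_1=K$ and $M_1=\PE(K)$. Suppose that $K_\beta\subseteq M_\beta$ are given. Since $\PE(H_\beta)/H_\beta$ is flat, the map
\[ \Ext^1_R(\PE(H_\beta),K_\beta)\to\Ext^1_R(H_\beta,K_\beta) \]
is surjective. So there is a module $M_{\beta+1}\supseteq M_\beta$ with $M_{\beta+1}/K_\beta=\PE(H_\beta)$. Let $K_{\beta+1}\subseteq M_{\beta+1}$ be the preimage of the submodule $B$ from Lemma \ref{basic}. At a limit ordinal $\lambda$ take unions; then $H_\lambda=\varinjlim_{\beta<\lambda}H_\beta\in\D_\lambda$.

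As $\D_{\alpha+1}=0$, the module $D=K_{\alpha+1}$ equals $M_{\alpha+1}$. So the inclusion $K\to D$ factors through the cotorsion module $\PE(K)$, and Lemma \ref{salce} applies. The preimages of the submodules $K_\beta/K$ in $F\oplus D$, together with zero, form the required filtration.
\end{proof}

The following consequence sharpens the main theorem of \cite{HPS}.

\begin{cor}\label{countably-generated}
Let $R$ be any commutative Noetherian ring. Then every countably generated flat $R$-module is built in $\Kdim R+1$ steps from localizations of $R$ at countable multiplicative subsets.
\end{cor}

\begin{proof}
Such a module $F$ is the direct limit of a sequence of maps between finitely generated free modules \cite[Corollary 2.23]{GT}. Choose a countable subring $R'\subseteq R$ containing the entries of their matrices, so that $F\cong R\otimes_{R'}F'$ for a flat $R'$-module $F'$. Enlarging $R'$ countably many times, we may assume that every linear equation over $R'$ which is solvable in $R$ is solvable in $R'$. Then $IR\cap R'=I$ for every ideal $I\subseteq R'$, so the ordered set of ideals of $R'$ embeds in that of $R$. Hence $R'$ is Noetherian and $\Kdim R'\le\Kdim R$. Being countable and Noetherian, $R'$ has countable spectrum.

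Apply Theorem \ref{countable-spectrum} to $F'$ and tensor with $R$. The filtration is preserved, because its layers are flat, and $R\otimes_{R'}R'_\p$ is the localization of $R$ at the countable set $R'\setminus\p$.
\end{proof}

Without any countability assumption, one block for each prime ideal is enough. Let $P\to Y_\p$ be a quasi-isomorphism from a bounded above complex of free $R$-modules, and let $G_\p$ be the cokernel of $P^{-1}\to P^0$. For every module $M$, the complex $P\otimes_RM\simeq Y_\p\otimes_RM$ has no cohomology in negative degrees. Hence $\cdots\to P^{-1}\to P^0$ is a free resolution of $G_\p$, the module $G_\p$ is flat, and
\[ \Ext^1_R(G_\p,-)\cong\Ext^1_R(Y_\p,-). \]
If $R_\p$ is Cohen--Macaulay of dimension $h$, one can take for $G_\p$ an $h$-th syzygy over $R$ of the local cohomology module $H^h_\p(R_\p)$.

\begin{prop}\label{general-blocks}
Let $R$ be a commutative Noetherian ring of finite dimension $d$. Then every flat $R$-module is a direct summand of a module with a filtration of length $d+1$ whose bottom layer is free and whose $i$-th layer, for $1\le i\le d$, is a direct sum of copies of modules $G_\p$ with $\dim R/\p=i$.
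\end{prop}

\begin{proof}
This is a ghost lemma argument, as in \cite[\S2]{EFHO}. Let $F$ be flat and let $D_0$ be the kernel of a surjection from a free module onto $F$. Using universal extensions, construct $D_0\subseteq\dots\subseteq D_d$ so that $D_i/D_{i-1}$ is a direct sum of copies of modules $G_\p$ with $\dim R/\p=i$, and the map $\Ext^1_R(Y_\p,D_{i-1})\to\Ext^1_R(Y_\p,D_i)$ is zero for all such $\p$.

In the notation of Lemma \ref{cousin}, we claim that $\Ext^1_R(F_i,D_0)\to\Ext^1_R(F_i,D_i)$ is zero. For $i=0$ the source vanishes, by Lemma \ref{closed-point} with $L=R$. For $i>0$, the image of a class in $\Ext^1_R(F_i,D_{i-1})$ restricts to zero on $F_{i-1}$ by induction. So it comes from the cone of $F_{i-1}\to F_i$, and therefore it maps to zero in $\Ext^1_R(F_i,D_i)$. Now take $i=d$ and apply Lemma \ref{salce}.
\end{proof}

\begin{remark}
We do not know whether the modules $G_\p$ can be replaced by localizations, with the same number of steps, for every commutative Noetherian ring of finite dimension.
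\end{remark}

\section{Coherent rings and definable classes}\label{section-coherent}

The ascending chain condition was needed in Section \ref{section-noetherian} only at limit ordinals. So the finite part of Theorem \ref{main-theorem} holds much more generally. The deviation of $\Lambda(\D)$ is Garavaglia's \emph{elementary Krull dimension}; see \cite[Chapter 10]{Pr1}.

\begin{thm}\label{definable}
Let $\D$ be a definable class of modules over any ring, and let $n\ge0$ be an integer. Then $\ell(\D)\le n+1$ if and only if $\dev\Lambda(\D)\le n$. Moreover, $\ell(\D)$ is at most countable if and only if $\dev\Lambda(\D)$ exists and is at most countable.
\end{thm}

\begin{proof}
Combine Propositions \ref{upper-bound} and \ref{lower-bound}.
\end{proof}

The case $n=0$ is the classical characterization of $\Sigma$-pure-injective modules by decompositions of their products, due to Gruson--Jensen and Zimmermann-Huisgen; see \cite[\S4]{HZ}. For flat modules we obtain the following statement, whose case $n=0$ is the result of Bass and Chase recalled in the introduction.

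\begin{cor}\label{coherent}
Let $R$ be a right coherent ring and $n\ge0$ an integer. Then $\ell(R)\le n+1$ if and only if the lattice of finitely generated right ideals of $R$ has deviation at most $n$. \qed
\end{cor}

\begin{exmpl}
Let $R$ be a valuation domain with value group $\Gamma$. Its finitely generated ideals form the chain $\Gamma_{\ge0}\cup\{\infty\}$ with the reversed order. If $\Gamma=\Z^n$ with the lexicographic order, then an induction on $n$ shows that this chain has deviation $n$, so $\ell(R)=n+1$. Any other value group either has a densely ordered subquotient or contains the lexicographic $\Z^n$ for every $n$. In the first case the deviation does not exist and $\ell(R)$ is uncountable; in the second case $\ell(R)$ is infinite. Thus $\ell(R)$ is finite exactly when $R$ is strongly discrete of finite Krull dimension. For comparison, all countably presented flat $R$-modules are quite flat exactly when $R$ is strongly discrete \cite[Theorem 4.18]{HPS}.
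\end{exmpl}

\begin{thebibliography}{EFHO}

\bibitem[Bas]{Bas} H. Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

\bibitem[BS]{BS} S. Bazzoni and L. Salce, \emph{Strongly flat covers}, J. London Math. Soc. \textbf{66} (2002), 276--294.

\bibitem[Ch1]{Ch1} S. U. Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc. \textbf{97} (1960), 457--473.

\bibitem[Ch2]{Ch2} S. U. Chase, \emph{On direct sums and products of modules}, Pacific J. Math. \textbf{12} (1962), 847--854.

\bibitem[En1]{En1} E. E. Enochs, \emph{Flat covers and flat cotorsion modules}, Proc. Amer. Math. Soc. \textbf{92} (1984), 179--184.

\bibitem[En2]{En2} E. E. Enochs, \emph{Shortening filtrations}, Sci. China Math. \textbf{55} (2012), 687--693.

\bibitem[EFHO]{EFHO} S. Estrada, X. H. Fu, I. Herzog and S. Odaba\c s\i, \emph{Powers of ghost ideals}, arXiv:2411.05250.

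\bibitem[GT]{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., De Gruyter, 2012.

\bibitem[GJ]{GJ} L. Gruson and C. U. Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, Lecture Notes in Math. 867, Springer, 1981, 234--294.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Residues and Duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[HPS]{HPS} M. Hrbek, L. Positselski and A. Sl\'avik, \emph{Countably generated flat modules are quite flat}, arXiv:1907.00356.

\bibitem[HZ]{HZ} B. Huisgen-Zimmermann, \emph{Purity, algebraic compactness, direct sum decompositions, and representation type}, in: Infinite Length Modules, Birkh\"auser, 2000, 331--367; arXiv:1407.2360.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem[Po]{Po} L. Positselski, \emph{Contraadjusted modules, contramodules, and reduced cotorsion modules}, Moscow Math. J. \textbf{17} (2017), 385--455.

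\bibitem[PS]{PS} L. Positselski and A. Sl\'avik, \emph{On strongly flat and weakly cotorsion modules}, Math. Z. \textbf{291} (2019), 831--875; arXiv:1708.06833.

\bibitem[Pr1]{Pr1} M. Prest, \emph{Model Theory and Modules}, Cambridge University Press, 1988.

\bibitem[Pr2]{Pr2} M. Prest, \emph{Purity, Spectra and Localisation}, Cambridge University Press, 2009.

\bibitem[PB]{PB} J. S. Provan and L. J. Billera, \emph{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5} (1980), 576--594.

\bibitem[Sa]{Sa} L. Salce, \emph{Cotorsion theories for abelian groups}, Symposia Math. \textbf{23} (1979), 11--32.

\bibitem[St]{St} J. \v S\v tov\'\i\v cek, \emph{Deconstructibility and the Hill lemma in Grothendieck categories}, Forum Math. \textbf{25} (2013), 193--219; arXiv:1005.3251.

\end{thebibliography}

\end{document}
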